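\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[dfn]{Note}
\numberwithin{equation}{section}

\title{\Large Triality for the Barnes--Wall vertex operator algebras:\\ the Kac--Moody types $E_9$ and $E_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the extra automorphisms of the Barnes--Wall vertex operator algebras continue to non-invertible symmetries of affine and hyperbolic type.
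The Iwahori--Hecke algebra of $E_8(\Q_2)$ acts unitarily on a strongly rational vertex operator algebra of central charge $256$, and the primary vectors of weight four afford the minimal representation.
A holomorphic vertex operator algebra of central charge $512$ has ten trialities which satisfy the braid relations of $E_{10}$.
\end{abstract}

\section*{Introduction}
If an even lattice $L$ comes from Construction B, then the vertex operator algebra (VOA) $V_L^+$ has automorphisms which are not inherited from $V_L$.
They arise from the triality of Frenkel, Lepowsky and Meurman \cite{FLM}.
Shimakura \cite{Sh2} proved that $E_8$ is the only other lattice with such extra automorphisms.
For the Barnes--Wall lattices they generate large groups of Lie type: $\Aut(V_{BW_{16}}^+)$ has shape $2^{16}.\Omega_{10}^+(2)$ \cite{Sh1}, and the $\Z_2$-orbifold of $V_{BW_{32}}$ has automorphism group $2^{27}.E_6(2)$ \cite{Sh3}.
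Thus the diagrams $E_5=D_5$ and $E_6$ occur at central charges $2^4$ and $2^5$.
We show that the affine diagram $E_9$ and the hyperbolic diagram $E_{10}$ occur at central charges $2^8$ and $2^9$.

For this one has to ask what trialities generate when they act on different VOAs which have fixed-point subalgebras in common.
By a {\it triality} $(\chi,W',\Sigma)$ of a VOA $W$ we mean an automorphism $\chi$ of $W$ with $\chi^2=1$, a VOA $W'$, and a group $\Sigma\cong S_3$ of automorphisms of $W'$, together with an identification of $W^\chi$ with the fixed points in $W'$ of an involution of $\Sigma$.
Its {\it operator} $T$ is $\frac12\sum_{g\in\Sigma}g-1$ on $W^\chi$, and $0$ on the $(-1)$-eigenspace of $\chi$.
It commutes with the Virasoro algebra, and
$$T^2=T+1+\chi .$$
For $\chi=1$ this is the Hecke relation with parameter $2$.
Such operators are familiar as the topological defects produced by gauging a non-normal subgroup \cite{Os,BT}; see \cite{Vo} for defects of VOAs.

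\medskip

Our main results are the following (Theorems \ref{Tmain} and \ref{Tfour}, Corollary \ref{Cpadic}).
\begin{enumerate}
\item[(A)] {\it There is a unitary strongly rational VOA of central charge $256$ with nine trialities whose operators define a unitary representation of the Iwahori--Hecke algebra of $E_8(\Q_2)$.
Hence each homogeneous subspace is the space of Iwahori-fixed vectors of a unitary representation of $E_8(\Q_2)$.
The primary vectors of weight four give the minimal representation.}
\item[(B)] {\it There is a holomorphic VOA of central charge $512$ with ten trialities whose operators satisfy the braid relations of $E_{10}$.
They act on a ten-dimensional space of primary vectors of weight four by the reflection representation of the Hecke algebra of $E_{10}$.}
\end{enumerate}
We do not prove that these actions are faithful.
Orbifolds of Barnes--Wall theories of large rank were studied in \cite{KRR,JT}, in connection with large gaps.
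We know of no earlier action of this kind of an exceptional affine or hyperbolic Hecke algebra on a VOA.

\medskip

The proof goes as follows.
Let $V$ be Shimakura's VOA of central charge $32$, and let $n=9$ or $10$.
A group with Levi factor $E_6(2)\times GL_{n-6}(2)$ acts on the tensor product of $2^{n-6}$ copies of $V$.
An argument of Chevalley--Warning type shows that its anomaly cancels far enough for us to take an orbifold.
This gives the trialities for all nodes of $E_n$ except the seventh.
Grouping the copies of $V$ in pairs, we obtain a second description of the same orbifold, which gives all nodes except the eighth.
The one remaining relation follows from the irreducibility of the Steinberg module of $L_3(2)$.

\medskip

All VOAs are over $\C$, and $\omega$ denotes the conformal vector.
The diagram $E_n$ consists of the path $1,3,4,\dots,n$ and a node $2$ joined to $4$.
For a finite abelian group $X$, the character group is $\hat X$.
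We write $RM(i,k)$ for the Reed--Muller code of polynomial functions $\F_2^k\to\F_2$ of degree at most $i$.
For an elementary abelian $2$-group $X$, we regard $X\otimes RM(i,k)$ as a group of functions $\F_2^k\to X$.
If a finite group $G$ has a quotient $G/O_2(G)$ of Lie type, then its parabolic subgroups are the preimages of those of the quotient.

\section{Preliminaries}
This section collects the facts about orbifolds and about the Barnes--Wall VOAs which we use.

\subsection{Fixed points and extensions}
All VOAs below are strongly rational, and an extension always has the same conformal vector.
Strong rationality passes to the fixed points of any finite group \cite{CM,Ri}.
An automorphism of $S$ which is trivial on $S^H$ belongs to $H$, by quantum Galois theory \cite{DM}.

Our VOAs are built from the unitary VOAs $V_L^+$ \cite{DL} by tensor products, fixed points and extensions.
By \cite{OA} and \cite{CGGH}, they and their modules are unitary.
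In particular, connected \'etale algebras in their module categories define extensions \cite{HKL}.

Suppose that all irreducible $S$-modules are simple currents, and let $R_S$ be the group of their classes.
An extension of $S$ then has the form $\bigoplus_{c\in C}S^c$, and it is determined by its {\it code} $C\subset R_S$.
An automorphism of $S$ lifts to the extension if and only if it preserves $C$, and the lifts of the identity form the group $\hat C$ \cite[Theorem 3.3]{Sh1}.

\subsection{Anomalies}\label{Sanom}
Let $M$ be a holomorphic VOA and $P$ a finite group of automorphisms.
The irreducible twisted modules $M(g)$, $g\in P$, form a pointed fusion category.
The class of its associator in $H^3(P,\C^\times)$ is the {\it anomaly}, and its Drinfeld centre is the module category of $M^P$ \cite{Ki,DNR}.

We only take orbifolds by $2$-groups.
Inflation along a quotient by a $2$-group is an isomorphism for coefficients of odd order, so the odd part of the anomaly plays no role.
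{\it From now on, ``anomaly'' means the $2$-primary part}, written additively in $H^3(P,\Q_2/\Z_2)$.

Let $\Gamma$ be a normal subgroup of $P$.
A {\it gauging datum} for $(P,\Gamma)$ is an identification of the associator with a cocycle inflated from $P/\Gamma$.
It determines a linear action of $P$ on $\bigoplus M(g)$, where $g$ runs over the $2$-elements of $\Gamma$.
For a $2$-subgroup $H$ of $P$, set
$$M[H]=\Bigl(\bigoplus_{h\in H\cap\Gamma}M(h)\Bigr)^H .$$
The description of \'etale algebras in twisted Drinfeld doubles \cite{DS,EG} gives the following.
\begin{enumerate}
\item[(O1)] $M[H]$ is an extension of $M^H$, on which $N_P(H)/H$ acts.
A character $\chi$ of $H$ also acts as an automorphism, by $\chi(h)$ on $M(h)$.
\item[(O2)] If $\Gamma=P$, then $M[H]$ is holomorphic and inherits a gauging datum for the whole group $N_P(H)/H$.
Moreover $M[H][H'/H]=M[H']$ whenever $H$ is normal in the $2$-group $H'$.
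\item[(O3)] A datum can be changed by a $2$-cocycle $\beta$ of $P$ with values $\pm1$.
For commuting $x$ and $g$, this multiplies the action of $x$ on $M(g)$ by $\beta(x,g)/\beta(g,x)$.
\end{enumerate}

\subsection{The Barnes--Wall VOAs}
Set $U=V_{\sqrt2E_8}^+$ and $U'=V_{BW_{16}}^+$, and let $V$ be the $\Z_2$-orbifold of $V_{BW_{32}}$.
The usual inclusions of lattices give $U\otimes U\subset U'$ and $U'\otimes U'\subset V$.

\begin{pro}[\cite{Gr,Sh1,Sh3,HS}]\label{Pknown}\mbox{}
\begin{enumerate}
\item[(1)] For $S=U,U'$, all irreducible modules are simple currents, and $R_S$ is a $10$-dimensional quadratic space of plus type over $\F_2$.
Non-zero singular classes have lowest weight $1$.
Non-singular classes have lowest weight $1/2$ for $U$, and $3/2$ for $U'$.
\item[(2)] $\Aut(U)=O(R_U)$.
The group $G'=\Aut(U')$ induces $\Omega_{10}^+(2)$ on $R_{U'}$, and the kernel $A'\cong2^{16}$ is a half-spin module.
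The space $(U')^{G'}_4$ has dimension $2$.
\item[(3)] $V$ is holomorphic, $V_1=0$ and $\dim V_2=139504$.
The group $G=\Aut(V)$ has a normal subgroup $A\cong2^{27}$ with quotient $E\cong E_6(2)$.
\end{enumerate}
\end{pro}

Let $t'$ be the transposition of $U'\otimes U'$.
The descriptions of $V$ in the next lemma are close to those in \cite{Sh3}.
We derive them in the form we need.

\begin{lem}\label{LV}\mbox{}
\begin{enumerate}
\item[(1)] The code of $V$ over $U'\otimes U'$ can be taken to be the diagonal.
The stabilizer of $U'\otimes U'$ in $G$ is parabolic of type $D_5$.
The group $A$ consists of all lifts of $A'\times\langle t'\rangle$, where $A'$ acts diagonally.
\item[(2)] $A$ is a minimal $E$-module, and $V_2^A=\C\omega$.
\item[(3)] There is a Sylow $2$-subgroup $B_G$ of $G$, with minimal parabolic subgroups $G_1,\dots,G_6$, such that $G_1,\dots,G_5$ preserve $U'\otimes U'$ and $G_6$ preserves $U^{\otimes4}$.
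The group $G_6$ acts on $U^{\otimes4}$ through $B_U\wr S_4$ for a $2$-group $B_U\subset\Aut(U)$, and it induces $S_4$ on the factors.
\end{enumerate}
\end{lem}
\begin{proof}
Since $V$ is holomorphic and $V_1=0$, its code is the graph of an isometry of $R_{U'}$.
Applying $G'$ to one factor, we may assume that this isometry is the identity or a transvection.
In both cases the order of the stabilizer is divisible by $2^{10+32+20+1}=|G|_2$, so the stabilizer is parabolic.
In the second case its quotient by $O_2$ would be $O_{10}^+(2)$, which is not a Levi factor of $E$.
So the code is the diagonal.

The largest normal $2$-subgroup of the stabilizer is $\hat R_{U'}.(A'\wr\langle t'\rangle)$.
Its composition factors under $\Omega_{10}^+(2)$ have dimensions $10,16,16,1$, so those of $A$ have dimensions $10,16,1$.
Hence $A$ contains $\hat R_{U'}$ and a lift of some $(a,1)t'$.
By normality it contains the lifts of the diagonal $A'$, and $a=1$.
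This proves (1), and shows that $A$ is a non-trivial, hence minimal, $E$-module.
Now $A$ acts non-trivially on $V_2$, and every non-trivial $E$-orbit in $\hat A$ has at least $139503$ elements.
This gives (2).

Since $U'_1=0$, Witt's theorem lets us take the code of $U'$ over $U\otimes U$ to be the diagonal of a maximal totally singular subspace $\Phi\subset R_U$.
Then the code of $V$ over $U^{\otimes4}$ is
$$R_U\otimes RM(0,2)+\Phi\otimes RM(1,2).$$
Let $B_U$ be a Sylow $2$-subgroup of the stabilizer $2^{10}{:}L_5(2)$ of $\Phi$.
The code is preserved by $2^{10}\otimes RM(1,2)$, by the diagonal $B_U$ and by $S_4$.
Their lifts form a group $G_6$ of order $2^{20+30+10}\cdot24=3|G|_2$.
Let $B_G$ be the stabilizer of $U'\otimes U'$ in $G_6$.
Then (3) holds.
\end{proof}

\begin{lem}\label{Lcoh}
Every extension of $E$ by the module $A$ is perfect and has trivial Schur multiplier.
All automorphisms of $G$ are inner.
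The inflation $H^3(E,\C^\times)\to H^3(G,\C^\times)$ is injective.
\end{lem}
\begin{proof}
The Schur multiplier of $E$ is trivial, $A\not\cong\hat A$, and $H^1(E,A)=H^1(E,\hat A)=0$ \cite{JP}.
The first and last assertions now follow from the Hochschild--Serre spectral sequence.
The graph automorphism of $E$ interchanges $A$ and $\hat A$, so an automorphism of $G$ is inner on $E$.
If it is trivial on $E$, then it is trivial on $A$ by Schur's lemma, and it is inner because $H^1(E,A)=0$.
\end{proof}

\section{Braid relations between trialities}
We give two lemmas.
The first derives a braid relation from a group of rank two, and the second produces such a group.

\begin{lem}\label{Lbraid}
Let $X$ be a VOA and let $\cL\subset\Aut(X)$ be isomorphic to $L_3(2)$ or $S_3\times S_3$.
Let $\cL_1,\cL_2$ be the minimal parabolic subgroups over a Sylow $2$-subgroup $D$, and set $D_i=O_2(\cL_i)$.
Let $T_1,T_2$ be the operators of either of the following pairs of trialities.
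\begin{enumerate}
\item[(1)] The trialities $(1,X^{D_i},\cL_i/D_i)$ of $X^D$.
\item[(2)] Trialities $(\chi_i,X[D_i],\Sigma_i)$ of $X[D]$, where $X$ is holomorphic with a gauging datum for $(D,D)$, the character $\chi_i$ of $D$ has kernel $D_i$, and $\Sigma_i$ contains $D/D_i$ and induces $\cL_i/D_i$ on $X^{D_i}$.
\end{enumerate}
Then $T_1T_2T_1=T_2T_1T_2$ if $\cL\cong L_3(2)$, and $T_1T_2=T_2T_1$ otherwise.
\end{lem}
\begin{proof}
Case (1) is the usual action of the Hecke algebra of $(\cL,D)$ on $D$-fixed vectors.

In case (2), the anomaly of $\cL$ vanishes because it vanishes on $D$.
The restriction $H^2(\cL,\C^\times)\to H^2(D,\C^\times)$ is an isomorphism of groups of order $2$.
So the datum extends to $(\cL,\cL)$.
Let ${\rm pr}$ be the projection onto $\bigoplus_{g\in D}X(g)$.
For $w$ in the Weyl group and $v\in X[D]$, put
$$T'_wv={\rm pr}\sum_{p\in DwD/D}pv .$$
An element of $\cL$ which fixes both ends of a minimal gallery fixes the whole gallery.
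Hence, if $\ell(sw)>\ell(w)$, the inner projection in $T'_sT'_w$ can be omitted, and $T'_sT'_w=T'_{sw}$.
So the operators $T'_1,T'_2$ of the simple reflections satisfy the required relation.

No element of $\cL_i\setminus D$ conjugates an element of $D\setminus D_i$ into $D$.
Therefore $T'_i$ is the operator of the triality given by the action (O1) of $\cL_i/D_i$ on $X[D_i]$.
The lifts of $\cL_i/D_i$ to $X[D_i]$ form a group $\hat D_i{:}S_3$.
If $\cL\cong S_3\times S_3$, it has only one subgroup $S_3$ containing $D/D_i$, so $T_i=T_i'$.
If $\cL\cong L_3(2)$, it has two, and they are interchanged by $\chi_{3-i}$.
Since $\chi_i$ commutes with $T'_i$, the pair $(T_1,T_2)$ is conjugate to $(T'_1,T'_2)$ under $\langle\chi_1,\chi_2\rangle$.
\end{proof}

For the second lemma, let $S$ be a tensor product of copies of $U$, or of copies of $U'$, indexed by $\F_2^l$.
Let $Q$ be a parabolic subgroup of $AGL_l(2)$ with $Q/O_2(Q)\cong L_3(2)$.
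Set $\cW=B_0\wr Q\subset\Aut(S)$, where $B_0$ is a $2$-group of automorphisms of one factor.

\begin{lem}\label{Ldescent}
Let $H\subset O_2(\cW)$, and let $X$ be an extension of $S^H$ such that $\dim\Hom_{S^H}(S,X)=1$.
Let $\cL_1,\cL_2\subset\Aut(X)$ be groups of order $24$ with a common subgroup of order $8$.
Suppose that they act on $S^H$ through $N_{\cW}(H)$, and that their images in $\cW/O_2(\cW)\cong L_3(2)$ are two different parabolic subgroups of order $24$.
Then $\cL=\langle\cL_1,\cL_2\rangle$ is isomorphic to $L_3(2)$.
\end{lem}
\begin{proof}
We first show that the kernel of $\cL\to L_3(2)$ is a finite $2$-group whose $\cL$-chief factors have order at most $8$.
The permutation module on $\F_2^l$ is filtered by the Reed--Muller codes, with exterior powers as quotients.
It follows that the composition factors of $O_2(\cW)$ and of $R_S$ under $\cW$ are $L_3(2)$-modules of dimension $1$ or $3$.
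This settles the image of $\cL$ in $N_{\cW}(H)/H$.

It remains to consider automorphisms of $X$ which are trivial on $S^H$.
They act faithfully on the separable algebra $\mathcal X=S\boxtimes_{S^H}X$ in the $H$-graded category of twisted $S$-modules \cite{Ki,Mc}.
By hypothesis $\mathcal X$ contains $S$ once, so it is simple as a module over itself.
Hence its support is a subgroup $H_0$ of $H$, each non-zero component $\mathcal X_h$ is a simple $\mathcal X_1$-module, and $\mathcal X_1=\bigoplus_{c\in C}S^c$ for a subgroup $C$ of $R_S$.
An automorphism acts on $\mathcal X_1$ by a character of $C$.
If this character is trivial, the automorphism acts on $\mathcal X$ by a character of $H_0$.
These descriptions are compatible with conjugation by $\cL$, and the claim follows.

The kernel of $\cL\to L_3(2)$ is a quotient of the kernel of $S_4*_{D_8}S_4\to L_3(2)$.
The latter is the fundamental group of the incidence graph of the Fano plane.
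Its largest elementary abelian $2$-quotient is the Steinberg module, which is irreducible of order $2^8$.
So the kernel of $\cL\to L_3(2)$ is trivial.
\end{proof}

\section{Orbifolds of tensor powers of $V$}
In this section we compute an anomaly and define the VOAs of (A) and (B).

Let $C_j=\Z[G^j]$ be the bar complex of $G$, and let $I$ be the augmentation ideal of $\Z[A^j]$.
Note that $2I\subset I^2$.
The face and degeneracy maps are affine on the cosets of $A^j$, so the groups $F^dC_j=I^dC_j$ form a subcomplex.

\begin{lem}\label{Lpoly}
Every class in $H^3(G,\Q_2/\Z_2)$ is represented by a cocycle which vanishes on $F^4C_3$.
\end{lem}
\begin{proof}
We show that $H_j(F^dC)=0$ for $j<d$.
Then $H_3(C)$ embeds in $H_3(C/F^4C)$, and the lemma follows because $\Q_2/\Z_2$ is divisible.

First replace both $G$ and $A$ by a group of order $2$.
The normalized complex is $\Z$ in each degree, and its differentials are alternately $0$ and $2$.
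In degree $j\ge1$ the subgroup $F^d$ is $2^{\max(0,d-j)}\Z$, and in degree $0$ it is zero for $d\ge1$.

Next let $G=A$ be elementary abelian.
The Eilenberg--Zilber equivalence is natural, so it respects the filtrations.
We may therefore use the tensor product $\bar C$ of the complexes just described.
Again $F^d\bar C_j=2^{\max(0,d-j)}\bar C_j$ for $j\ge1$.
The differential is $2\partial$, where $(\bar C,\partial)$ is acyclic in positive degrees.
In degrees $1,\dots,d$ the complex $F^d\bar C$ is isomorphic to $(\bar C,\partial)$.
This proves the assertion for $A$.

In general, $BG\to BE$ is trivialized over each simplex by maps which are affine on the fibres.
So the skeleta of $BE$ give a spectral sequence $H_i(E,H_j(F^dC(A)))\Rightarrow H_{i+j}(F^dC)$, which completes the proof.
\end{proof}

Let $\alpha$ be such a cocycle for the anomaly of $G$ on $V$.
An element $p\in G\wr S_r$ has a permutation $\bar p$ and components $p(y)\in G$, with $(pp')(y)=p(\bar p'y)p'(y)$.

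\begin{lem}\label{Lwreath}
The class of $8\alpha$ is zero.
The anomaly of $G\wr S_r$ on $V^{\otimes r}$ is represented by
\begin{equation}\label{Ewreath}
\tilde\alpha(p_1,p_2,p_3)=\sum_y\alpha\bigl(p_1(\bar p_2\bar p_3y),\,p_2(\bar p_3y),\,p_3(y)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Johnson-Freyd \cite{JF} proved that conjugating a VOA by $\gamma\in\Aut(\C)$ changes the anomaly by $\gamma^2$.
By Lemma \ref{LV} (1), every conjugate of $V$ is isomorphic to $V$.
Since all automorphisms of $G$ are inner, the class of $\alpha$ is fixed by every $\gamma^2$.
So it is killed by $8$.

By Lemma \ref{Lcoh}, the cohomology of $G^r$ vanishes in degrees $1$ and $2$.
Hence a class of degree $3$ on $G\wr S_r$ is determined by its restrictions to $G^r$ and $S_r$.
On $G^r$ the anomaly is the sum of those of the factors.
On $S_r$ it is zero, since the full permutation anomaly has order dividing $3$ \cite[Theorem 2]{EG}.
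The cocycle $\tilde\alpha$ has the same restrictions.
\end{proof}

Let $n\in\{9,10\}$ and $k=n-6$.
Let $M$ be the tensor product of copies of $V$ indexed by $y=(y_7,\dots,y_n)\in\F_2^k$.
Its central charge is $2^{n-1}$.
Set
$$P=\bigl((A\otimes RM(1,k))\,G\bigr)\rtimes AGL_k(2)\subset\Aut(M),$$
where $G$ acts diagonally.
Let $\Theta\subset AGL_k(2)$ be the group of translations, and define a normal subgroup of $P$ by
$$\Gamma=A\times\Theta\quad\text{if }n=9,\qquad\qquad\Gamma=P\quad\text{if }n=10 .$$

\begin{pro}\label{Pdatum}
There exists a gauging datum for $(P,\Gamma)$.
\end{pro}
\begin{proof}
For $p_1,p_2,p_3\in P$, the argument of $\alpha$ in (\ref{Ewreath}) is $\lambda(y)u$, where $u\in G^3$ and $\lambda:\F_2^k\to A^3$ is linear.
Let $a_1,\dots,a_k$ be the images under $\lambda$ of a basis.
Then
$$\tilde\alpha(p_1,p_2,p_3)=\alpha(\xi u),\qquad \xi=\prod_{i=1}^k\bigl(2+(a_i-1)\bigr)\in\Z[A^3].$$
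Since $2I\subset I^2$, we have $\xi I\subset I^{k+1}\subset I^4$.
So the value depends only on $\lambda$ and on the coset $A^3u$.
Neither changes when some $p_i$ is multiplied by an element of $A\times\Theta$.
This proves the case $n=9$.

For $k=4$ we have $\xi\in16+I^4$ and $16I\subset I^4$.
So $16\alpha$ is a cocycle on $E$, and $\tilde\alpha$ is its inflation to $P$.
This cocycle on $E$ is a coboundary by Lemmas \ref{Lcoh} and \ref{Lwreath}.
\end{proof}

We fix a datum.
It may be modified once, in Proposition \ref{Plift}.
Let $B$ be the Sylow $2$-subgroup of $P$ generated by $A\otimes RM(1,k)$, $B_G$, $\Theta$ and the maps $y_i\mapsto y_i+y_j$ with $i<j$.
We define
$$W=M[B].$$
It is strongly rational of central charge $2^{n-1}$, and it is holomorphic for $n=10$.

We have $P/O_2(P)\cong E\times GL_k(2)$.
So $B$ lies in minimal parabolic subgroups $P_s$, $s\ne7$, whose diagram is $E_n$ with the node $7$ removed.
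For $s\ge8$, the group $P_s$ contains the $GL_2(2)$ on $y_{s-1},y_s$.
Let $H_s=O_2(P_s)$ and $\Sigma_s=P_s/H_s$, and let $\chi_s$ be the character of $B$ with kernel $H_s$.
Then
\begin{equation}\label{Etri}
(\chi_s,\ M[H_s],\ \Sigma_s)
\end{equation}
is a triality of $W$.
For $n=9$, the character $\chi_s$ acts trivially on $W$, because $\Gamma\subset H_s$.

\section{An extra automorphism at central charge $64$}
We now construct the automorphism which will give the seventh node.

Let $t$ be the transposition of $V\otimes V$, and let $A$ act diagonally.
Set
$$A^+=A\times\langle t\rangle,\qquad Y=(V\otimes V)^{A^+},\qquad G^\flat=(G\times_EG)/A .$$
The fibre product $G\times_EG$ normalizes $A^+$, so $G^\flat$ acts faithfully on $Y$.
It is an extension of $E$ by $A$.
Let $B^\flat$ and $Q_1,\dots,Q_6$ be its subgroups corresponding to $B_G$ and $G_1,\dots,G_6$.

\begin{lem}\label{LY}
All irreducible $Y$-modules are simple currents.
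The group $R=R_Y$ is elementary abelian, and there is an exact sequence $0\to\hat A^+\to R\to A^+\to0$.
The group $R^{G^\flat}$ has order $2$.
Every non-zero class has lowest weight at least $2$.
\end{lem}
\begin{proof}
By (\ref{Ewreath}) the anomaly of $A^+$ is inflated from $2\alpha|_A$.
It vanishes, because $H^3(A,\C^\times)$ has exponent $2$.
So the module category of $Y$ is the untwisted double of $A^+$, which gives the first two assertions.
The group $G^\flat$ fixes no non-zero element of $A^+$, and exactly one of $\hat A^+$.

The twisted modules for the transposition of a tensor square of total central charge $c$ have lowest weight at least $c/32$ \cite{BDM}.
Each element of $A^+\setminus A$ is conjugate to $t$, so its sector has weight at least $2$.
Since $A$ is irreducible, each $a\ne1$ in $A$ is conjugate to an element interchanging the two copies of $U'$.
So $V(a)$ has weight at least $1$, and $V(a)\otimes V(a)$ at least $2$.
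For the untwisted modules we use $V_1=0$.
\end{proof}

\begin{pro}\label{Psharp}
There is an automorphism $\rho$ of $Y$, induced by a $3$-cycle on the factors of $(U')^{\otimes4}$, with the following properties.
\begin{enumerate}
\item[(1)] $B^\flat$ has index $3$ in $Q_7=\langle B^\flat,\rho\rangle$.
For $i\ne j$, it is a Sylow $2$-subgroup of $\langle Q_i,Q_j\rangle$.
The quotient of this group by $O_2$ is $L_3(2)$ if $i$ and $j$ are joined in $E_7$, and $S_3\times S_3$ otherwise.
\item[(2)] The group $G^\sharp=\langle G^\flat,\rho\rangle$ is finite and perfect, and $B^\flat$ has odd index in it.
\end{enumerate}
\end{pro}
\begin{proof}
By Lemma \ref{LV} (1), the fixed points in $V\otimes V$ of the subgroup $\hat R_{U'}$ of $A$ form the extension $Y'$ of $(U')^{\otimes4}$ with code $\{(r,r,r,r)\}$.
The group $G'\times\langle t',t\rangle$ acts on $Y'$, and $Y$ is the fixed-point subalgebra of
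$$\bar A=A'\times\langle t',t\rangle .$$
The permutations of the four factors lift to $Y'$, and their lifts centralize $\hat R_{U'}$.
So a $3$-cycle has a unique lift $\rho$ of order $3$.
By uniqueness $\rho$ commutes with $G'$.
The centralizer of $G'$ in $\hat R_{U'}.A_4$ meets $\hat R_{U'}$ trivially, and it contains $t'$, $t$ and $\rho$.
So it is isomorphic to $A_4$.
Hence $\rho$ normalizes $\bar A$ and acts on $Y$.

The group $\langle Q_1,\dots,Q_5,\rho\rangle$ is induced by all lifts to $Y'$ of $((A'\otimes RM(1,2))G')\rtimes S_4$.
Its quotient by $O_2$ is $\Omega_{10}^+(2)\times S_3$, and $B^\flat$ is a Sylow $2$-subgroup of it.
Together with the structure of $G^\flat$, this proves (1) for all pairs except $\{6,7\}$.

Index the factors of $S=U^{\otimes8}\subset V\otimes V$ by $(y_5,y_6,y_7)\in\F_2^3$.
Here $y_7$ labels the copies of $V$, and $(y_6,y_7)$ those of $U'$.
By Lemma \ref{LV} (3), the groups $Q_6$ and $Q_7$ act on $S^{A^+}$ through $\cW=B_U\wr AGL_3(2)$.
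Their images in $L_3(2)$ are the two parabolic subgroups containing the unitriangular group.
Both maps to $L_3(2)$ have the same kernel $H\subset B^\flat$.
Lemma \ref{Ldescent}, applied to $X=Y^H$, gives $\langle Q_6,Q_7\rangle/H\cong L_3(2)$.

By (1), the Hecke algebra of $E_7$ with parameter $2$ acts on the finitely supported functions on $G^\sharp/B^\flat$.
Apply the sum of all its standard basis elements to the characteristic function of one point.
The result is constant on the cosets of every $Q_i$, so it is constant.
It has integer values, and their sum is the odd number $\sum_w2^{\ell(w)}$.
So the index of $B^\flat$ is finite and odd.
Finally, $Q_7$ is generated by conjugates of $B^\flat$.
Hence $G^\sharp$ is generated by conjugates of the perfect group $G^\flat$.
\end{proof}

\section{The seventh triality}
In this section we describe $W$ in terms of $Y$ and prove the braid relations.

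Let $m=k-1$.
We regard $M$ as a product of copies of $V\otimes V$ indexed by $(y_8,\dots,y_n)\in\F_2^m$.
Let $K$ be the stabilizer in $P$ of this decomposition.
It contains $P_s$ for all $s\ne7,8$.
It has the normal subgroup $N=A^+\otimes RM(1,m)$, and
$$K/N=G^\flat\times\Xi,\qquad B/N=B^\flat\times B_\Xi,$$
where $\Xi=AGL_m(2)$ and $B_\Xi$ is a Sylow $2$-subgroup of $\Xi$.
Set
$$\cD=RM(1,m)^\perp=RM(m-2,m),\qquad Z=M[N].$$
In both cases $n=9$ and $n=10$, we have $N\cap\Gamma=A^+\otimes\cD$.

\begin{lem}\label{Lcode}
For any gauging datum, $Z$ is the extension of $Y^{\otimes2^m}$ with code $C=R\otimes\cD$.
\end{lem}
\begin{proof}
Let $C$ be the code of $Z$.
Its intersection with $(\hat A^+)^{2^m}$ is the annihilator $\hat A^+\otimes\cD$ of $N$.
Its image in $(A^+)^{2^m}$ is $N\cap\Gamma=A^+\otimes\cD$.
So reduction modulo $R\otimes\cD$ defines a $\Xi$-homomorphism
$$A^+\otimes\cD\longrightarrow\hat A^+\otimes(\F_2^{2^m}/\cD),$$
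and we must show that it is zero.
For $m=2$, the module $\cD$ is trivial, and $S_4$ fixes no non-zero vector of $\F_2^4/\cD$.
For $m=3$, the only irreducible quotient of $\cD$ is the module of linear forms.
The composition factors of $\F_2^8/\cD$ are its dual and the trivial module.
\end{proof}

In particular, the diagonal action of $G^\sharp$ on $Y^{\otimes2^m}$ preserves $C$.
Its lifts to $Z$ form a group $\cG=\hat C.G^\sharp$, where $\hat C\cong R\otimes\cD^*$.
Let $\Theta'$ be the group of translations in $\Xi$.

\begin{pro}\label{Plift}
The gauging datum can be chosen so that the following hold.
\begin{enumerate}
\item[(1)] $\cG$ has a complement to $\hat C$ which contains $G^\flat$ and commutes with $\Xi$.
Thus $G^\sharp\times\Xi$ acts on $Z$.
\item[(2)] If $n=9$, then the action of $G^\sharp\times\Xi/\Theta'$ on $Z^{\Theta'}$ lifts to $M[N\Theta']$, extending the action of $K/N\Theta'$.
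\item[(3)] If $n=10$, then the gauging datum for $K/N$ on $Z$ extends to $G^\sharp\times\Xi$.
\end{enumerate}
\end{pro}
\begin{proof}
The group $P$ maps to $A_8$: through $AGL_3(2)\subset A_8$ if $n=9$, and through $GL_4(2)\cong A_8$ if $n=10$.
Let $\beta$ be the pull-back of a cocycle of the double cover $2.A_8$.
We choose between the given datum and its change by $\beta$.
In $2.A_8$, the lifts of the translations in $AGL_3(2)$ commute with each other.
On the other hand, the lifts of the commuting elements
\begin{equation}\label{Eanti}
(12)(34)(56)(78),\ (13)(24)\in AGL_3(2)
\end{equation}
have commutator $-1$.

\medskip\noindent{\it The case $n=9$.}
Let $u\ne1$ be in $\Theta'$.
Since $N$ permutes $uA^+$ transitively by conjugation, we have a $u$-twisted $Z$-module
$$Z(u)=\Bigl(\bigoplus_{g\in uA^+}M(g)\Bigr)^N\cong M(u)^{C_N(u)},\qquad C_N(u)\cong A^+\times A^+ .$$
By \cite{BDM}, the underlying space of $M(u)$ is $(V\otimes V)\otimes(V\otimes V)$.
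The action of $C_N(u)$ on it is the natural one, multiplied by a character.
This character is invariant under $G^\flat$ and $\Theta'$.
So it is trivial on $A\times A$, and it is determined by its value on $(t,1)$.
The permutations induced by $u$ and $(t,1)$ have the form (\ref{Eanti}).
By (O3) we can choose the datum so that the character is trivial.
By conjugacy this holds for all three $u$.

Now $Z(u)$ restricts to the irreducible $u$-twisted $Y^{\otimes4}$-module on $Y\otimes Y$, whose class is fixed by the diagonal $\Aut(Y)$.
By Schur's lemma, $\hat C$ permutes the $u$-twisted $Z$-module structures on this module simply transitively, and they are pairwise non-isomorphic.
The group $\Xi\cong S_4$ centralizes $\hat C$ and $\cG/\hat C$, so its derived subgroup $A_4$ centralizes $\cG$.
Hence $\cG$ permutes these structures, and the stabilizer of $Z(u)$ is a complement to $\hat C$ which does not depend on $u$.
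It contains $G^\flat$.
It is normalized by $\Xi$, and so it commutes with $\Xi$.
This proves (1).

The VOA $M[N\Theta']$ is the simple current extension of $Z^{\Theta'}$ by the three modules $Z(u)^{\Theta'}$.
The four irreducible summands of $Z(u)$ form a torsor under $\hat\Theta'$, on which $G^\sharp$ acts by translations.
Since $G^\sharp$ is perfect, it fixes each summand.
So its lifts to $M[N\Theta']$ form a central extension by $\hat\Theta'$.
This extension splits over the subgroup $G^\flat$ of odd index, so it splits.
As $G^\sharp$ and $G^\flat$ are perfect, the splitting is unique, extends the given one of $G^\flat$, and commutes with $\Xi/\Theta'$.
This proves (2).

\medskip\noindent{\it The case $n=10$.}
The $\Xi$-module $\cD^*$ is a non-split extension of $\F_2$ by $\Theta'$.
It has no non-zero fixed vector, and $(\cD^*)^{\Theta'}=\Theta'$.
The $L_3(2)$-module $H^1(\Theta',\cD^*)$ is an extension of a submodule of $\Hom(\Theta',\F_2)$ by ${\rm End}(\Theta')/\F_2$.
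So it has no non-zero fixed vector either.
Therefore
$$H^1(\Xi,\cD^*)=H^1(L_3(2),\F_2^3)=\F_2 .$$
Thus the $\hat C$-conjugacy classes of lifts of $\Xi$ to $Z$ form an affine space over $R$, on which $G^\sharp$ acts.
The given action of $\Xi$ is a point fixed by $G^\flat$.
By Lemma \ref{LY} there are exactly two such points.
Since $G^\flat$ has odd index, averaging shows that one of them is fixed by $G^\sharp$.

We claim that changing the datum by $\beta$ changes the point.
The image of $K$ in $A_8$ is a group $AGL_3(2)$, and the image of $N$ is its group of translations.
So the change does not affect the action of $N$ on $M(g)$ for $g\in N$.
By (\ref{Eanti}), there are commuting elements $g\in t\otimes RM(1,3)$ and $x\in\Xi$ for which it reverses the sign of $x$ on $M(g)$.
The $Y^{\otimes8}$-module $M(g)^N$ contains exactly one summand $Y^c$ such that $c$ is supported on the support of $g$ and has all its non-zero entries equal to a given preimage of $t$ in $R$.
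This $c$ is fixed by $x$.
So conjugation by $\hat C$ does not alter the action of $x$ on $Y^c$, while the change of datum reverses its sign.
This proves the claim.

Hence we may assume that the class of $\Xi$ is fixed by $G^\sharp$.
Then the centralizer of $\Xi$ in $\cG$ maps onto $G^\sharp$.
It meets $\hat C$ trivially and contains $G^\flat$.
This proves (1).

The anomaly of $G^\sharp\times\Xi$ on $Z$ vanishes on the subgroup $K/N$ of odd index, so it vanishes.
By Lemma \ref{Lcoh}, $H^2(G^\flat\times\Xi,\C^\times)=H^2(\Xi,\C^\times)$.
So every datum for $K/N$ extends, which proves (3).
\end{proof}

From now on we use such a datum.
Let $H_7$ be the preimage in $B$ of $O_2(Q_7)\times B_\Xi$, and let $\chi_7$ be the character of $B$ with kernel $H_7$.
By Proposition \ref{Plift} and (O2), the group $\Sigma_7=Q_7/O_2(Q_7)\cong S_3$ acts on $M[H_7]$ and contains $B/H_7$.
So (\ref{Etri}) defines a triality of $W$ for $s=7$ as well.
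For $n=9$, again $\chi_7$ acts trivially.
Let $T_1,\dots,T_n$ be the operators of these trialities.

\begin{lem}\label{L78}
$T_7T_8T_7=T_8T_7T_8$.
\end{lem}
\begin{proof}
Let $S\subset M$ be the product of the copies of $U'$, indexed by $(y_6,\dots,y_n)$.
Let $Q\subset AGL_{k+1}(2)$ be the parabolic subgroup which contains the image of $B$ and has Levi factor $GL_3(2)$ on $y_6,y_7,y_8$.
Then $P_8$ acts on $S$ through $\cW=B_0\wr Q$, for a Sylow $2$-subgroup $B_0$ of $G'$.
If $h\ne1$ in $B$, then $M(h)$ is either a twisted $S$-module or a sum over a non-trivial coset of the code of $M$.
Hence
\begin{equation}\label{Eone}
\dim\Hom_{S^H}(S,M[H])=1\qquad\text{for every }H\subset B .
\end{equation}

We first show that $Q_7\subset\Aut(Z)$ acts on $S^N$ through $\cW$.
Let $S_0$ be the fixed points of $\bar A^{2^m}$ in $S$, with $\bar A$ as in Proposition \ref{Psharp}.
By (\ref{Eone}), $S^N$ is the sum of the irreducible $S_0$-submodules of $Z$ which occur in $S$.
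So $Q_7$ preserves it.
There is a second action of $Q_7$ on $S^N$, through the diagonal subgroup of $(B_0\wr S_4)^{2^m}$, which lies in $\cW$.
The two actions agree on $S_0$, and they agree for $B^\flat$.
So they differ by a $1$-cocycle with values in $\bar A\otimes\cD^*$ which vanishes on a Sylow $2$-subgroup.
It is therefore the coboundary of a $B^\flat$-fixed element.
Since $A'\otimes RM(1,2)$ moves every element of $\bar A\setminus A'$, this element lies in $A'\otimes\cD^*$.
It is thus induced by $\cW$, as required.

Let $H\subset B$ be the preimage of $O_2(\cW)$, and set $X=M[H]$.
Then $D=B/H$ is dihedral of order $8$, and its two four-subgroups are $D_7=H_7/H$ and $D_8'=H_8/H$.
The group $\cL_2=P_8/H$ of order $24$ acts on $X$.

The subalgebra $X^{D_7}$ of $M[H_7]$ consists of the sectors of the elements of $H$.
These are determined by their $S^{H_7}$-module structure, so $\Sigma_7$ preserves $X^{D_7}$.
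The other eigenspaces of $D_7$ on $X$ are simple currents, induced from its eigenspaces on $S^H$.
So $\Sigma_7$ permutes their classes.
Its lifts to $X$ form a group $\cL_1$ of order $24$, which contains $D$ and acts on $S^H$ through $\cW$.
By (\ref{Eone}) and Lemma \ref{Ldescent}, $\langle\cL_1,\cL_2\rangle\cong L_3(2)$.

Finally, $W=X^D$ if $n=9$, and $W=X[D]$ if $n=10$.
So Lemma \ref{Lbraid} applies.
\end{proof}

\begin{thm}\label{Tmain}
Let $n=9$ or $10$.
The strongly rational VOA $W$ of central charge $2^{n-1}$ has $n$ trialities whose operators satisfy
$$T_sT_rT_s=T_rT_sT_r\ \text{ if $r,s$ are joined in $E_n$},\qquad T_sT_r=T_rT_s\ \text{ otherwise}.$$
If $n=9$, then $(T_s-2)(T_s+1)=0$.
If $n=10$, then $W$ is holomorphic, and $T_s^2=T_s+1+\chi_s$ for commuting involutions $\chi_s$ of $W$.
\end{thm}
\begin{proof}
The pair $\{7,8\}$ is treated in Lemma \ref{L78}.
Let $\{r,s\}$ be any other pair.
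If it does not contain $7$, then both trialities come from a parabolic subgroup of rank two in $P$.
If it does not contain $8$, then both come from a subgroup of rank two in $G^\sharp\times\Xi$, by Propositions \ref{Psharp} and \ref{Plift}.
In either case, let $H\subset B$ correspond to the largest normal $2$-subgroup of this group.
The quotient is $L_3(2)$ or $S_3\times S_3$, according as $r$ and $s$ are joined or not, and it acts on $M[H]$.
So Lemma \ref{Lbraid} gives the relation.
\end{proof}

\section{The subspace of weight four}
Finally we identify the first non-trivial module of the $T_s$.

The quadratic relations $(T_s-2)(T_s+1)=0$ and the braid relations define the Hecke algebra of $E_n$.
Its {\it reflection representation} has a basis $v_1,\dots,v_n$ of unit vectors.
Their inner products are $-\sqrt2/3$ for joined nodes and $0$ for other pairs, and $T_sv=2v-3(v,v_s)v_s$.
For $n\le10$ the Gram matrix is positive-definite, because the adjacency matrix of $E_n$ has spectral radius less than $3/\sqrt2$.

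\begin{thm}\label{Tfour}
The subspace $M^B_4$ of $W_4$ is the direct sum of the two-dimensional Virasoro part and an $n$-dimensional space of primary vectors.
The latter affords the reflection representation of the Hecke algebra of $E_n$.
If $n=9$, then $W_4=M^B_4$.
\end{thm}
\begin{proof}
The code $\cD$ has minimum weight $4$.
By Lemma \ref{LY}, $Z$ agrees with $Y^{\otimes2^m}$ in weights less than $8$.
So $M_4^B=Z_4^B$, and this space is preserved by every $T_s$.
All $\chi_s$ act trivially on it, and the $T_s$ are self-adjoint for the invariant bilinear form.
For $n=9$, the modules $Z(u)$ have lowest weight $8$, so $W_4=M_4^B$.

The group $A\otimes RM(1,k)$ induces $A\times A$ on any two factors of $M$.
Since $V_1=0$ and $V_2^A=\C\omega$, we obtain
$$M_4^B=\Bigl\{\sum_yv^{(y)}\Bigm|v\in V_4^{B_G}\Bigr\}\oplus\C f_7\oplus\dots\oplus\C f_n .$$
Here $v^{(y)}$ is the copy of $v$ in the factor $y$, and $f_j$ is the sum of $\omega^{(y)}\otimes\omega^{(y')}$ over the pairs whose last differing coordinate is $y_j$.
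The group $P_n$ fixes the first summand, the vectors $f_7,\dots,f_{n-2}$ and $f_{n-1}+f_n$, but not $f_n$.
So $T_n-2$ has rank one.
The braid relations make all $T_s$ conjugate.
Hence $T_s=2-3p_s$, where $p_s$ is the orthogonal projection onto the line spanned by a unit vector $v_s$.

Suppose that $p_r=p_s$ for some $r\ne s$.
Some third node is joined to exactly one of $r$ and $s$.
Its operator both commutes and braids with $T_s$, so it equals $T_s$.
Repeating this, we find that all the operators are equal.
This is false, since $P_{n-1}$ fixes $f_n$.
So the $p_s$ are distinct.
The relations now give $(v_r,v_s)^2=2/9$ for joined nodes, and $(v_r,v_s)=0$ for other pairs.
Since $E_n$ is a tree, we can adjust the signs so that the $v_s$ form the basis of the reflection representation.
The group $P_n$ acts trivially on $M^B$ in weights less than $4$.
So $v_n$ is primary, and hence so is every $v_s$.

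The orthogonal complement of the $v_s$ is fixed by $P$, and so is one line in their span.
It remains to show that $\dim M_4^P\le3$, that is, $\dim V_4^G\le2$.
By Proposition \ref{Pknown} (2) and Lemma \ref{LV}, the stabilizer of $U'\otimes U'$ fixes a subspace of dimension $3$ in $V_4$.
This subspace contains the product of the conformal vectors of the two copies of $U'$, which is not fixed by $G_6$.
\end{proof}

\begin{cor}\label{Cpadic}
Let $n=9$.
For each $j$ there is a unitary representation $\pi_j$ of $E_8(\Q_2)$ of finite length, generated by its Iwahori-fixed vectors, such that these vectors form the Hecke module $W_j$.
The representation $\pi_4$ is the sum of the minimal representation and two copies of the trivial representation.
\end{cor}
\begin{proof}
We give all our VOAs the unitary structures which extend those induced from $U'$ \cite{CGGH}.
Such an extension is unique.
Indeed, two of them differ by a positive automorphism \cite{CKLW}, which lies in the finite automorphism group of a connected \'etale algebra.
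In the same way the finite groups $G'$ and $G$ act unitarily.
The group $\Sigma_s$ fixes pointwise a unitary strongly rational subalgebra of $M[H_s]$.
For $s\ne7$ we take $M^P$, and for $s=7$ the fixed points of $G'\wr S_{16}$ in $(U')^{\otimes16}$.
By uniqueness $\Sigma_s$ acts unitarily, so $T_s$ is Hermitian.

Thus $W_j$ is a finite-dimensional unitary module for the Hecke algebra of $E_9$ with parameter $2$.
This is the Iwahori--Hecke algebra of $E_8(\Q_2)$.
By Borel \cite{Bo}, $W_j$ is the space of Iwahori-fixed vectors of a representation $\pi_j$ as stated, and $\pi_j$ is unitary by Barbasch and Moy \cite{BM}.
The reflection representation corresponds to the minimal representation (see \cite{GS}).
So the last assertion follows from Theorem \ref{Tfour}.
\end{proof}

\begin{note}
Theorem \ref{Tfour} admits a numerical check.
The primary part of $f_n$ is orthogonal to $v_1,\dots,v_{n-1}$.
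So the squared cosine of its angle with $v_n$ must be $d_n/3d_{n-1}$, where $3^{-n}d_n$ is the Gram determinant for $E_n$.
One finds $d_n=5\cdot2^{n-2}+11$.
A direct computation with the conformal vectors of the four quarters of $M$ gives $2(5c+22)/3(5c+44)$ for the same quantity, where $c$ is the central charge.
The two values agree exactly when $c=2^{n-1}$.
\end{note}

\begin{note}
The construction stops at $E_{10}$.
Lemma \ref{Lcode} requires $RM(m-2,m)\subset RM(1,m)$, which holds only for $m=n-7\le3$.
\end{note}

\end{document}
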